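\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\pp}{(\varphi\otimes\varphi)}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Non-tracial free monotone transport without the Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
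We give a short proof of Nelson's free monotone transport theorem for free quasi-free states, in which a commutator identity replaces the free Monge--Amp\`ere equation. The bound required of the perturbation becomes an absolute constant. The same identity gives the isomorphism of the $q$-deformed and free Araki-Woods algebras for small $|q|$.
\end{abstract}

\maketitle

\section{Introduction}

A map that pushes one probability measure forward to another embeds the $L^\infty$ space of the second in that of the first. On Euclidean space, under mild hypotheses, Brenier's theorem provides such a map which is the gradient of a convex function. In free probability the map is replaced by a tuple $Y$ of non-commutative power series in the generators $X=(X_1,\dots,X_N)$ of an operator algebra. If the series can be inverted, then the law of $Y$ generates the same $C^*$-algebra and the same von Neumann algebra as the law of $X$.

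Guionnet and Shlyakhtenko \cite{GS} constructed monotone transport from the semicircular law to the free Gibbs states near it. Nelson \cite{N} proved the corresponding theorem for the free quasi-free states of \cite{S97}, which are in general not traces. He deduced that Hiai's $q$-deformed Araki-Woods algebras \cite{H} on finitely many generators do not depend on $q$ when $|q|$ is small. We give a new and self-contained proof of both of Nelson's results (Theorems \ref{main} and \ref{qiso}).

In \cite{GS} and \cite{N} one looks for $Y=X+f$ with $f$ a cyclic gradient. After a change of variables and a multiplication by the Jacobian, the Schwinger-Dyson equation for $Y$ becomes a fixed point equation for $f$. We take this much from those papers. The difficulty is that the iteration has to stay among cyclic gradients. Both papers arrange this by finding a potential for every term of the equation. One of these potentials is a log-determinant, and the result is the free Monge--Amp\`ere equation, which is then solved for the potential of $f$. Without a trace, this requires a long identity for the gradient of the log-determinant \cite[Lemmas 3.4--3.7]{N}. It also requires estimates on every twisted cyclic rotation of every term \cite[3.8--3.14]{N}, because those rotations are unbounded.

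Our point is that the potentials need not be found. In the tracial case, Voiculescu showed that a tuple $v$ is a cyclic gradient exactly when $\sum_j[v_j,X_j]=0$ \cite[Theorem 1]{V00}, and that conjugate variables always satisfy this relation \cite[Corollary 5.12]{V99}. Mai and Speicher \cite{MS} note that polynomial conjugate variables are therefore cyclic gradients. We use a twisted version $\{\cdot,\cdot\}$ of the sum of commutators, together with the formula
\[
\{\J Y\#\zeta,X\}=\{\zeta,Y\},
\]
valid when $Y$ is a gradient. These show at once that the iteration preserves gradients, so it can be run on vector fields. There the modular group does not appear, and a one-line estimate suffices. We know of no earlier construction of transport along these lines.

The other known route to free transport integrates a flow along a path of potentials \cite{DGS,JLS}. It reaches many non-perturbative convex potentials, but it is developed for traces and does not produce a cyclic gradient. Conjugate variables for the $q$-deformed algebras are now known for all $|q|<1$ \cite{MiS,KSW,Y}. For small deformations, the isomorphism theorem in \cite{Y} is obtained by quoting \cite{N}. We use none of these results.

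Section \ref{prelim} sets up the calculus and proves the commutator identities. Section \ref{construction} constructs the transport, and Section \ref{application} treats the $q$-deformed algebras. The only results we quote are the basic facts about Fock spaces listed in Subsection \ref{fock}. Statement numbers in \cite{N} refer to the 2013 arXiv version.

\section{Preliminaries}\label{prelim}

Throughout, $|q|\le \frac13$ and $R\ge4$.

\subsection{The algebras $\Gamma_q(\H_\R,U_t)$}\label{fock}

Let $U_t=A^{\ii t}$ be a one-parameter orthogonal group on $\H_\R=\R^N$. As in \cite{S97,N}, choose an orthonormal basis $e_1,\dots,e_N$ in which $A$ is block diagonal, with blocks $(1)$ and
\[
\frac12\begin{pmatrix}\lambda+\lambda^{-1}&-\ii(\lambda-\lambda^{-1})\\ \ii(\lambda-\lambda^{-1})&\lambda+\lambda^{-1}\end{pmatrix},\qquad\lambda>0.
\]
Then $A>0$ and $A^{\mathrm T}=\bar A=A^{-1}$. For real $s$, the rows of $A^s$ have $\ell^1$-norm at most $\|A\|^{|s|}$. Put
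\[
\beta=\frac{1+A}2,\qquad\alpha=\beta^{-1},\qquad\text{so that}\qquad \alpha^{\mathrm T}=A\alpha,\qquad\beta^{\mathrm T}A=\beta .
\]
Since $\alpha>0$ and $\alpha+\alpha^{\mathrm T}=2$, we have $\alpha_{jj}=1$ and $|\alpha_{jk}|\le1$.

Let $\H=\C^N$ with the inner product $\langle e_j,e_k\rangle=\alpha_{kj}$, linear in the second variable. The Fock space $\F_q$ is the completion of $\C\Omega\oplus\bigoplus_{n\ge1}\H^{\otimes n}$, where $\H^{\otimes n}$ carries the inner product $\langle\eta,F_n\eta'\rangle$ with $F_n=\sum_{\pi\in S_n}q^{\operatorname{inv}(\pi)}\pi$. For a multi-index $\ul k$ of length $|\ul k|=n$, write $e_{\ul k}=e_{k_1}\otimes\dots\otimes e_{k_n}$, and let $\ul k\setminus l$ be $\ul k$ with its $l$th entry removed. Define
\begin{equation}\label{X}
X_je_{\ul k}=e_j\otimes e_{\ul k}+\sum_{l=1}^nq^{l-1}\alpha_{k_lj}\,e_{\ul k\setminus l}.
\end{equation}
These operators generate the $C^*$-algebra $\Gamma_q=\Gamma_q(\H_\R,U_t)$ and the von Neumann algebra $M_q=\Gamma_q''$. We use the following facts from \cite{BS,S97,H}.
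\begin{itemize}
\item $F_n>0$, and $F_n=(1\otimes F_{n-1})(1+qc_2+\dots+q^{n-1}c_n)$, where $c_l$ moves the $l$th tensor factor to the front.
\item $X_j$ is self-adjoint and $\|X_j\|\le2(1-|q|)^{-1/2}$. In particular $\|X_j\|\le3$.
\item The state $\langle\Omega,\cdot\,\Omega\rangle$ is faithful on $M_q$, and its modular group satisfies $\sigma_z(X)=A^{\ii z}X$.
\end{itemize}

\subsection{The Banach algebras $\P^{(r)}$ and $\T^{(r)}$}

Let $\P=\C\langle x_1,\dots,x_N\rangle$ with $x_j^*=x_j$. Let $\P^{(r)}$ be its completion for the norm $\|\sum c_{\ul k}x_{\ul k}\|_r=\sum|c_{\ul k}|r^{|\ul k|}$. Let $\T^{(r)}$ be the completion of $\P\otimes\P^{op}$ for the $\ell^1$-norm in which $x_{\ul k}\otimes x_{\ul l}$ has weight $r^{|\ul k|+|\ul l|}$. The product and the action on series are
\[
(a\otimes b)(c\otimes d)=ac\otimes db,\qquad(a\otimes b)\#P=aPb .
\]
Matrices act on tuples by $(T\#v)_i=\sum_jT_{ij}\#v_j$. We set $\|v\|_r=\max_i\|v_i\|_r$ and $\|T\|_r=\max_i\sum_j\|T_{ij}\|_r$, so that all these operations are contractive. Substituting for $x$ a tuple of norm at most $r$ in a unital Banach algebra is a contractive homomorphism on $\P^{(r)}$. The operator $\N$ multiplies terms of degree $n$ by $n$, and $\Sigma$ is its inverse on series without constant term.

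Let $\sigma$ be the automorphism of $\P$ with $\sigma(x)=Ax$; it corresponds to $\sigma_{-\ii}$. Define
\[
(a\otimes b)^\dagger=b^*\otimes a^*,\qquad(a\otimes b)^\natural=\sigma(b)\otimes a,\qquad(a\otimes b)^\flat=b\otimes\sigma(a).
\]
On matrices put $(T^\dagger)_{ij}=(T_{ij})^\dagger$ and $(T^\natural)_{ij}=(T_{ji})^\natural$. Then $\dagger$ is conjugate-linear and multiplicative, while $\natural$ is linear and reverses products. Maps involving $\sigma$ need not be bounded. They preserve degree, however, so we apply them to formal series degree by degree.

For $P\in\P^{(3)}$ put $\varphi(P)=\langle\Omega,P(X)\Omega\rangle$. The modular condition, applied to each homogeneous component of $a$, gives
\begin{equation}\label{KMS}
\varphi(ab)=\varphi(b\,\sigma(a))\qquad\text{whenever }a,\sigma(a),b\in\P^{(3)}.
\end{equation}
In particular $\varphi\circ\sigma=\varphi$ on $\P$. The next lemma lets us pass from operators back to series (\emph{cf.} \cite{D} for such statements in the tracial case).

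\begin{lem}\label{wick}
\begin{enumerate}
\item[(i)] There is a basis $(\omega_{\ul k})$ of $\P$ with $\omega_{\ul k}(X)\Omega=e_{\ul k}$ and $\|\omega_{\ul k}\|_r\le(r+1)^{|\ul k|}$ for all $r\ge1$.
\item[(ii)] If $Q\in\P^{(3)}$ and $\varphi(QP)=0$ for all $P\in\P$, then $Q=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{X} we may take $\omega_\emptyset=1$ and $\omega_{j\ul k}=x_j\omega_{\ul k}-\sum_lq^{l-1}\alpha_{k_lj}\omega_{\ul k\setminus l}$. These form a basis because $\omega_{\ul k}-x_{\ul k}$ has lower degree than $x_{\ul k}$. The bound follows by induction, since $\sum_l|q|^{l-1}\le2$ and $r(r+1)+2\le(r+1)^2$.

(ii) By (i), the hypothesis says that $Q^*(X)\Omega=0$. So it suffices to show that $P\mapsto P(X)\Omega$ is injective on $\P^{(3)}$. Let $E$ be the Banach space of formal sums $\sum c_{\ul k}e_{\ul k}$ with norm $\sum|c_{\ul k}|2^{|\ul k|}$. Formula \eqref{X} defines operators of norm at most $2+\frac12\cdot2=3$ on $E$. Hence $P\mapsto P(X)\Omega$ extends from $\P$ to a contraction $\Lambda\colon\P^{(3)}\to E$. By continuity, $\Lambda P$ and the vector $P(X)\Omega\in\F_q$ have the same component in each $\H^{\otimes n}$. By (i), $e_{\ul k}\mapsto\omega_{\ul k}$ extends to a contraction $E\to\P^{(1)}$. Its composition with $\Lambda$ is the identity on $\P$, so it is the inclusion $\P^{(3)}\subset\P^{(1)}$. Thus $\Lambda$ is injective.
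\end{proof}

\subsection{Derivations and conjugate variables}

On monomials $P$ let $\delta_jP=\sum_{P=ax_jb}a\otimes b$. Following \cite{N}, put
\[
\partial_j=\sum_k\alpha_{kj}\delta_k,\qquad\bar\partial_j=\sum_k\alpha_{jk}\delta_k,\qquad(\J v)_{ij}=\delta_jv_i,\qquad\J_\sigma v=(\J v)\alpha .
\]
The derivations are bounded from $\P^{(R)}$ to $\T^{(3)}$, on which $\varphi\otimes\varphi$ is contractive. By checking on generators, or on monomials, we have
\begin{gather}
\partial_j\circ\sigma=(\sigma\otimes\sigma)\circ\bar\partial_j,\qquad(\partial_jP)^\dagger=\bar\partial_j(P^*),\label{twist}\\
\delta_j(P(Y))=\sum_k(\delta_kP)(Y)\,\delta_jY_k,\qquad\J v\#x=\N v,\qquad\|\J v\|_r=\|\N v\|_r/r.\label{chain}
\end{gather}

\begin{defi}
For $\xi,Y\in(\P^{(R)})^N$, we say that $\xi$ is \emph{conjugate to} $Y$ if
\[
\varphi(\xi_jP(Y))=\pp\big((\partial_jP)(Y)\big)\qquad\text{for all }P\in\P\text{ and all }j.
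\]
\end{defi}

The next two lemmas are the standard integration by parts formulas (\emph{cf.} \cite{V98,S04} and \cite[2.2, 2.4]{N}). Let $\Xi_q$ be the operator on $\F_q$ that multiplies $\H^{\otimes n}$ by $q^n$.

\begin{lem}\label{stein}
For every monomial $P$,
\[
\varphi(x_jP)=\sum_k\alpha_{kj}\sum_{P=ax_kb}\langle\Omega,a(X)\,\Xi_q\,b(X)\Omega\rangle .
\]
In particular, when $q=0$ the tuple $x$ is conjugate to itself.
\end{lem}

\begin{proof}
On finite tensors define $d_je_{\ul k}=\sum_{l=1}^nq^{n-l}\alpha_{k_lj}e_{\ul k\setminus l}$, where $n=|\ul k|$. This commutes with the sum in \eqref{X}, since removing two given factors costs the same power of $q$ in either order. The first term of \eqref{X} then gives $[d_j,X_k]=\alpha_{kj}\Xi_q$. As $d_j\Omega=0$, we get $\varphi(x_jP)=\langle e_j,P(X)\Omega\rangle=\langle\Omega,[d_j,P(X)]\Omega\rangle$, and the Leibniz rule gives the formula. Finally, $\Xi_0$ is the projection onto $\C\Omega$.
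\end{proof}

Define
\[
\Delta_j(a\otimes b)=a\,(\varphi\otimes1)(\partial_jb)+(1\otimes\varphi)(\bar\partial_ja)\,b,
\]
and for a matrix $T$ put $(\Delta T)_i=\sum_j\Delta_jT_{ij}$. Let $r=\max_j\|X_j\|$. If $b$ is a monomial of degree $n$, then
\[
\|(\varphi\otimes1)\partial_jb\|_R\le\sum_{l<n}r^lR^{n-1-l}\le \frac{R^n}{R-r},
\]
and the other term is bounded in the same way. Together with \eqref{twist}, this gives
\begin{equation}\label{Delta}
\|\Delta_jT\|_R\le\frac2{R-r}\|T\|_R,\qquad\Delta_j(1\otimes1)=0,\qquad(\Delta_jT)^*=\Delta_j(T^\dagger).
\end{equation}

\begin{lem}\label{ibp}
Let $\xi\in(\P^{(R)})^N$ and put $\varepsilon_j(Q)=\varphi(\xi_jQ)-\pp(\partial_jQ)$. For $T\in\P\otimes\P^{op}$ and $P\in\P^{(R)}$,
\[
\varepsilon_j(T^\flat\#P)=\varphi\big((T\#\xi_j-\Delta_jT)P\big)-\pp\big((\partial_jP)T^\natural\big).
\]
\end{lem}

\begin{proof}
By linearity and continuity we may take $T=a\otimes b$ and $P\in\P$. Then $T^\flat\#P=bP\sigma(a)$, and $\varphi(\xi_jbP\sigma(a))=\varphi(a\xi_jbP)$ by \eqref{KMS}. Write $\partial_jb=b'\otimes b''$, $\partial_jP=P'\otimes P''$ and $\bar\partial_ja=a'\otimes a''$, with sums understood. The Leibniz rule, \eqref{twist} and \eqref{KMS} give
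\begin{align*}
\pp\partial_j(bP\sigma(a))&=\varphi(b')\varphi(b''P\sigma(a))+\varphi(bP')\varphi(P''\sigma(a))+\varphi(bP\sigma(a'))\varphi(a'')\\
&=\varphi(b')\varphi(ab''P)+\varphi(P'\sigma(b))\varphi(aP'')+\varphi(a'bP)\varphi(a'').
\end{align*}
The outer terms add up to $\varphi((\Delta_jT)P)$, and the middle term is $\pp((\partial_jP)T^\natural)$.
\end{proof}

\subsection{Cyclic gradients and the bracket $\{\cdot,\cdot\}$}

The twisted rotation and the twisted cyclic gradient of \cite{N} are given on monomials by
\[
\rho(1)=1,\qquad\rho(ax_j)=\sigma(x_j)a,\qquad\D_jP=\sum_k\alpha_{jk}\sum_{P=ax_kb}\sigma(b)a .
\]
A series $G$ is \emph{$\sigma$-cyclically symmetric} if $\rho(G)=G$. Such elements of $\P^{(r)}$ form a closed subspace $\P^{(r)}_{c.s.}$. For tuples of formal series put
\[
u\cdot v=\sum_{j,k}\beta_{jk}u_kv_j,\qquad\{u,v\}=u\cdot v-v\cdot u,\qquad\G=\{v:\{v,x\}=0\}.
\]
Since $\beta^{\mathrm T}A=\beta$, we have
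\begin{equation}\label{dot}
u\cdot v=\sum_j(\beta u)_jv_j,\qquad v\cdot u=\sum_j(Av)_j(\beta u)_j .
\end{equation}
A tuple lies in $\G$ if and only if its homogeneous components do.

\begin{lem}\label{gradients}
\begin{enumerate}
\item[(i)] The map $\D$ is a bijection from the $\sigma$-cyclically symmetric series without constant term onto $\G$, with inverse $v\mapsto\Sigma(v\cdot x)$. It commutes with $*$.
\item[(ii)] If $v\in\G$, then $\sigma(v)=Av$ and $(\J v)^\natural=\beta(\J v)\alpha$.
\item[(iii)] If $Y\in\G$, then $\{\J Y\#\zeta,x\}=\{\zeta,Y\}$ for every tuple $\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{dot}, $v\mapsto v\cdot x$ is a bijection onto the series without constant term, and $\rho(v\cdot x)=x\cdot v$. So $v\in\G$ if and only if $v\cdot x$ is $\rho$-invariant. For $G$ homogeneous of degree $n$ we have $\D G\cdot x=\sum_{l<n}\rho^l(G)$. Hence $\D G\cdot x=\N G$ whenever $\rho(G)=G$, and the first claim follows. Since $\beta$ is Hermitian, $(u\cdot v)^*=v^*\cdot u^*$. Thus $v\in\G$ implies $v^*\in\G$ and $(v\cdot x)^*=v^*\cdot x$.

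(ii) Put $z=\beta v$, so that $U=\sum_jz_jx_j$ is $\rho$-invariant. We may assume that $U$ is homogeneous, of degree $n$. Then $\sigma(U)=\rho^n(U)=U$. This says that $A^{\mathrm T}\sigma(z)=z$, so $\sigma(v)=Av$.

Next fix $l,m\ge0$ with $l+m+2=n$, and expand $U$ in monomials $ax_kbx_j$ with $\deg a=l$ and $\deg b=m$. Such a monomial contributes $a\otimes b$ to the part of $\delta_kz_j$ of bidegree $(l,m)$. Its image under $\rho^{m+1}$ is $\sum_iA_{ji}\,\sigma(b)x_iax_k$, which contributes $A_{ji}\,\sigma(b)\otimes a$ to the part of $\delta_iz_k$ of bidegree $(m,l)$. As $\rho^{m+1}(U)=U$, we get $\delta_iz_k=\sum_j(\delta_kz_j)^\natural A_{ji}$. In other words
\[
\beta\,\J v=\J z=(\J z)^\natural A=(\J v)^\natural\beta^{\mathrm T}A=(\J v)^\natural\beta .
\]

(iii) Put $z=\beta\zeta$. By (ii), the $j$th entry of $\beta(\J Y\#\zeta)$ is $\sum_k(\delta_jY_k)^\natural\#z_k$. For a monomial $P$, the following sum telescopes:
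\[
\sum_j\Big[\big((\delta_jP)^\natural\#z_k\big)x_j-\sigma(x_j)\big((\delta_jP)^\natural\#z_k\big)\Big]
=\sum_{P=ax_jb}\big[\sigma(b)z_kax_j-\sigma(x_jb)z_ka\big]=z_kP-\sigma(P)z_k .
\]
By \eqref{dot}, therefore, $\{\J Y\#\zeta,x\}=\sum_k(z_kY_k-\sigma(Y_k)z_k)$. This equals $\{\zeta,Y\}$ because $\sigma(Y)=AY$.
\end{proof}

\begin{lem}\label{commute}
Let $\xi,Y\in(\P^{(R)})^N$. Suppose that $\xi$ is conjugate to $Y$, that $\sigma(Y)=AY$, and that the polynomials in $Y(X)$ are norm dense in $\Gamma_q$. Then $\{\xi,Y\}=0$.
\end{lem}

\begin{proof}
Put $\psi(P)=\varphi(P(Y))$. By \eqref{KMS}, $\varphi(Y_kQ)=\varphi(Q\,(AY)_k)$ for all $Q\in\P^{(R)}$. Hence $\psi(x_ka)=\psi(a\sigma(x_k))$ and $\psi(\sigma^{-1}(x_k)a)=\psi(ax_k)$ for $a\in\P$. Note also that
\[
\sum_k\beta_{jk}\partial_k=\sum_lA_{jl}\delta_l,\qquad\sum_jA_{jl}x_j=\sigma^{-1}(x_l),\qquad\sum_j\beta_{jk}\partial_j=\delta_k .
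\]
So for a monomial $P$,
\begin{align*}
\varphi\big((\xi\cdot Y)P(Y)\big)&=\sum_{j,l}A_{jl}(\psi\otimes\psi)\delta_l(x_jP)=\Tr(A)\psi(P)+\sum_{P=ax_lb}\psi(ax_l)\psi(b),\\
\varphi\big((Y\cdot\xi)P(Y)\big)&=\sum_k(\psi\otimes\psi)\delta_k(P\sigma(x_k))=\Tr(A)\psi(P)+\sum_{P=ax_lb}\psi(a)\psi(x_lb).
\end{align*}
The difference telescopes to $\psi(P)\psi(1)-\psi(1)\psi(P)=0$. By density, $\varphi(\{\xi,Y\}P)=0$ for all $P\in\P$. Now apply Lemma \ref{wick}(ii).
\end{proof}

\subsection{Free Gibbs states}

Let $V_0=\frac12x\cdot x=\frac12\sum_{j,k}\beta_{jk}x_kx_j$. By Lemma \ref{gradients}(i), $\D V_0=x$. For $W\in\P^{(R+1)}_{c.s.}$, write $\N W=\sum_kz_kx_k$. Then $\D W=\alpha z$, so $\|\D W\|_r\le\|\N W\|_r/r$. Since $nr^{n-1}\le2(r+\frac12)^n$, we obtain
\begin{equation}\label{DW}
\|\D W\|_{R+1/2}\le2\|W\|_{R+1}.
\end{equation}

\begin{defi}
Let $V=V_0+W$ with $W\in\P^{(R+1)}_{c.s.}$. A \emph{free Gibbs state with potential $V$} is a state $\psi$ on $\P$ such that $|\psi(x_{\ul k})|\le3^{|\ul k|}$ for all $\ul k$, and which satisfies the Schwinger-Dyson equation
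\[
\psi\big((\D_jV)P\big)=(\psi\otimes\psi)(\partial_jP)\qquad\text{for all }P\in\P\text{ and all }j.
\]
\end{defi}

The growth condition is the one under which uniqueness is asserted in \cite{N}. The proof of uniqueness is the argument of \cite{GMS}.

\begin{lem}\label{unique}
If $\|\D W\|_4<2$, there is at most one free Gibbs state with potential $V$.
\end{lem}

\begin{proof}
Let $\psi,\psi'$ be two such states, and let $\kappa=\sup_{\ul k}4^{-|\ul k|}|(\psi-\psi')(x_{\ul k})|$, which is finite. For a monomial $P$ of degree $n$,
\[
(\psi-\psi')(x_jP)=\big((\psi-\psi')\otimes\psi+\psi'\otimes(\psi-\psi')\big)(\partial_jP)-(\psi-\psi')\big((\D_jW)P\big).
\]
The right side has modulus at most $2\kappa\sum_{l<n}3^l4^{n-1-l}+\kappa\|\D W\|_44^n\le\kappa(2+\|\D W\|_4)4^n$. Since $\psi(1)=\psi'(1)$, it follows that $4\kappa\le(2+\|\D W\|_4)\kappa$. Hence $\kappa=0$.
\end{proof}

\section{Construction of the transport map}\label{construction}

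In this section $q=0$, so $\|X_j\|\le2$. Put $S=R+\frac14$. We take $W$ in the open ball of radius $\frac1{160}$ in $\P^{(R+1)}_{c.s.}$ and write $w=\D W$. Then $w\in\G$, and $\|w\|_{R+1/2}\le\frac1{80}$ by \eqref{DW}.

Our unknown is a tuple $u\in(\P^{(S)})^N$ with $\|u\|_S<\frac14$. To it we attach
\[
f=(\N+1)^{-1}u,\qquad Y=x+f,\qquad B=\J f,\qquad K=(1+B)^{-1},\qquad\xi=K\#x-\Delta K .
\]
By \eqref{chain}, these make sense and
\begin{equation}\label{sizes}
\|f\|_S\le\tfrac14,\qquad\|B\|_S\le\tfrac1{16},\qquad\|K-1\|_S\le\tfrac1{15}.
\end{equation}
In particular $\|Y\|_S\le R+\frac12$ and $\|Y_j(X)\|\le3$. If $u\in\G$, then $f$ and $Y$ lie in $\G$ too.

\subsection{Changing variables}

The two lemmas of this subsection correspond to \cite[Lemmas 2.8 and 3.1]{N}, which in turn follow \cite{GS}.

\begin{lem}\label{inverse}
There is $H\in(\P^{(R)})^N$ with $H(Y(X))=X$. In particular, the polynomials in $Y(X)$ are norm dense in $\Gamma_0$.
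\end{lem}

\begin{proof}
Consider $h\mapsto f(h)$ on tuples of norm at most $S$ in a unital Banach algebra. This map is bounded by $\frac14$. Changing one letter of each monomial at a time shows that it has Lipschitz constant at most $\|\N f\|_S/S\le\frac1{16}$. So $h\mapsto x-f(h)$ is a contraction of the closed ball of radius $S$ in $(\P^{(R)})^N$. Let $H$ be its fixed point. The tuple $Z=H(Y(X))$ has norm at most $S$, and $Z+f(Z)=Y(X)=X+f(X)$. The Lipschitz bound gives $Z=X$.
\end{proof}

\begin{lem}\label{change}
If $u\in\G$, then $\xi$ is conjugate to $Y$.
\end{lem}

\begin{proof}
Since $\natural$ reverses products, Lemma \ref{gradients}(ii) gives $K^\natural=\beta K\alpha$. In particular $K^\natural$ has entries in $\T^{(S)}$. By Lemma \ref{stein} and continuity, the functionals $\varepsilon_j$ attached in Lemma \ref{ibp} to the tuple $x$ vanish on $\P^{(S)}$. Apply that lemma to $P(Y)$, with $T$ a homogeneous component of $K_{ij}$. Summing over the components and over $j$ gives
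\[
\varphi(\xi_iP(Y))=\pp\Big(\sum_j\partial_j(P(Y))\,(K^\natural)_{ji}\Big).
\]
By the chain rule, the inner sum is $\sum_k(\delta_kP)(Y)\,[(\J Y)\alpha K^\natural]_{ki}$. As $(\J Y)\alpha K^\natural=\alpha$, this equals $(\partial_iP)(Y)$.
\end{proof}

\subsection{The fixed point equation}

In view of Lemma \ref{change}, we want $u\in\G$ with $\xi=(\D V)(Y)=Y+w(Y)$. Define
\begin{equation}\label{Phi}
\Phi(u)=u+(1+B)\#\big(\xi-Y-w(Y)\big).
\end{equation}
We have $(1+B)\#(K\#x)=x$, and $(1+B)\#Y=x+u+B\#f$ because $B\#x=\N f$. Therefore
\begin{equation}\label{Phi2}
\Phi(u)=-B\#f-(1+B)\#\big(\Delta K+w(Y)\big).
\end{equation}
The first formula yields the algebraic property of $\Phi$ that we need, and the second yields the estimate.

\begin{prop}\label{preserve}
If $u\in\G$, then $\Phi(u)\in\G$.
\end{prop}

\begin{proof}
Lemmas \ref{gradients}(ii), \ref{inverse} and \ref{change} verify the hypotheses of Lemma \ref{commute}, so $\{\xi,Y\}=0$. Clearly $\{Y,Y\}=0$. Substituting $Y$ for $x$ in $\{w,x\}=0$ gives $\{w(Y),Y\}=0$. Hence, by \eqref{Phi} and Lemma \ref{gradients}(iii),
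\[
\{\Phi(u),x\}=\{u,x\}+\{\xi-Y-w(Y),Y\}=0.\qedhere
\]
\end{proof}

\subsection{Existence of a fixed point}

\begin{prop}\label{fixed}
The map $\Phi$ has a fixed point $u\in\G$ with $\|u\|_S\le6\|W\|_{R+1}$, which depends holomorphically on $W$. If $W=W^*$, then $u=u^*$.
\end{prop}

\begin{proof}
The series defining $K$ and $w(Y)$ converge uniformly, so $\Phi$ is holomorphic in $(u,W)$. By \eqref{Delta}, $\|\Delta K\|_S\le\|K-1\|_S$. So \eqref{Phi2} and \eqref{sizes} give
\[
\|\Phi(u)\|_S\le\frac1{64}+\frac{17}{16}\Big(\frac1{15}+\frac1{80}\Big)<\frac1{10}\qquad\text{for }\|u\|_S<\frac14 .
\]
By Cauchy's estimate, the derivative of $\Phi$ in $u$ has norm at most $\frac1{10}\big/\big(\frac14-\frac1{10}\big)=\frac23$ on the ball $\|u\|_S\le\frac1{10}$. Thus $\Phi$ is a contraction of that ball. The iterates $\Phi^n(0)$ converge, uniformly in $W$, to a fixed point $u$, and
\[
\|u\|_S\le3\|\Phi(0)\|_S=3\|w\|_S\le6\|W\|_{R+1}.
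\]
The iterates are holomorphic in $W$, and they lie in $\G$ by Proposition \ref{preserve}. Both properties pass to the limit.

If $W=W^*$, then $w=w^*$ by Lemma \ref{gradients}(i). We have $\J(f^*)=(\J f)^\dagger$ and $(T\#v)^*=T^\dagger\#v^*$. With \eqref{Delta}, this gives $\Phi(u^*)=\Phi(u)^*$. So the iterates and their limit are self-adjoint.
\end{proof}

\subsection{The transport theorem}

\begin{thm}\label{main}
Let $R\ge4$, let $W=W^*\in\P^{(R+1)}_{c.s.}$ satisfy $\|W\|_{R+1}<\frac1{160}$, and put $V=V_0+W$. Then there is $G=G^*\in\P^{(R)}_{c.s.}$ such that $Y=\D G$ is a self-adjoint tuple in $(\P^{(R)})^N$ with the following properties.
\begin{enumerate}
\item The law $\varphi_V$ of $Y(X)$ is the unique free Gibbs state with potential $V$.
\item $X=H(Y(X))$ for some $H\in(\P^{(R)})^N$. Consequently the algebras generated in the GNS representation of $\varphi_V$ admit state-preserving isomorphisms
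\[
C^*(\varphi_V)\cong\Gamma_0(\H_\R,U_t),\qquad W^*(\varphi_V)\cong\Gamma_0(\H_\R,U_t)''.
\]
\item If $R\ge2\sqrt{\|A\|}$, then the transport is monotone: $(\sigma_{\ii/2}\otimes1)(\J_\sigma Y)$ is a positive invertible element of $M_N(M_0\bar\otimes M_0^{op})$.
\item $\|Y-x\|_R\le6\|W\|_{R+1}$, and $W\mapsto Y$ extends holomorphically to the open ball of radius $\frac1{160}$ in $\P^{(R+1)}_{c.s.}$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $u$ from Proposition \ref{fixed}, let $Y$ be the associated tuple, and put $G=\Sigma(Y\cdot x)$. The assertions about $G$ follow from Lemma \ref{gradients}(i), and (4) follows from Proposition \ref{fixed}.

(1) Since $1+B$ is invertible, \eqref{Phi} gives $\xi=Y+w(Y)=(\D V)(Y)$. So Lemma \ref{change} is the Schwinger-Dyson equation for the law of $Y(X)$. The growth condition holds because $\|Y_j(X)\|\le3$, and uniqueness is Lemma \ref{unique}.

(2) Lemma \ref{inverse} provides $H$ and shows that $Y(X)$ generates $\Gamma_0$. As $\Omega$ is cyclic for $\Gamma_0$, the map $P\mapsto P(Y(X))$ is the GNS representation of $\varphi_V$.

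(3) The tuple $\sigma_{\ii/2}(X)=A^{-1/2}X$ has norm at most $2\sqrt{\|A\|}\le R$. Therefore
\[
\theta(a\otimes b)=a(A^{-1/2}X)\otimes b(X)^{op}
\]
extends to a contractive homomorphism $\T^{(R)}\to M_0\bar\otimes M_0^{op}$, which we apply to matrices entrywise. The operator in question is $\theta(1+B)\alpha$.

For $a\in\P$ we have $a(A^{-1/2}X)^*=a^*(A^{1/2}X)=\sigma(a^*)(A^{-1/2}X)$. Hence $\theta(T)^*=\theta((T^\dagger)^\natural)$ for every matrix $T$ over $\P\otimes\P^{op}$. Apply this to the homogeneous components of $B$. Since $B^\dagger=B$ and $B^\natural=\beta B\alpha$, we get $\theta(B)^*=\beta\theta(B)\alpha$, so $\theta(B)\alpha$ is self-adjoint. Thus $\theta(1+tB)\alpha$, for $0\le t\le1$, is a norm-continuous path of self-adjoint operators. They are invertible because $\|B\|_R<1$. The path starts at $\alpha>0$, so it ends at a positive operator.
\end{proof}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 3.17 and Corollary 3.18]{N}. There one assumes $R'>R\ge4\sqrt{\|A\|}$ and $\|W\|_{R'+1,\sigma}<C$, with $C$ depending on $R$, $R'$ and $N$. On $\sigma$-cyclically symmetric series, the norm $\|\cdot\|_{r,\sigma}$ of \cite{N} equals $\|\cdot\|_r$. So $\|W\|_{R+1}\le\|W\|_{R'+1,\sigma}$, and $C=\frac1{160}$ always works. The additional hypothesis $R'>R\|A\|^{1/4}$, imposed there for monotonicity, is not needed.
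\end{rem}

\section{The $q$-deformed Araki-Woods algebras}\label{application}

Now $X$, $\varphi$ and $\Delta_j$ refer to $\F_q$, and we work in $\P^{(5)}$. As in \cite{D,GS,N}, we obtain conjugate variables by expanding $\Xi_q$ as a series and inverting it. Lemma \ref{commute} then supplies their potential.

\subsection{Expanding $\Xi_q$}

For each $n$ choose a set $O_n$ of $N^n$ polynomials such that the vectors $p(X)\Omega$, $p\in O_n$, form an orthonormal basis of $\H^{\otimes n}\subset\F_q$. Take $O_0=\{1\}$. Consider the series
\[
T=\sum_{n\ge0}q^n\sum_{p\in O_n}p^*\otimes\sigma^{-1}(p),\qquad
T^\natural=\sum_{n\ge0}q^n\sum_{p\in O_n}p\otimes p^*,\qquad
T^\flat=\sum_{n\ge0}q^n\sum_{p\in O_n}\sigma^{-1}(p)\otimes\sigma(p^*).
\]

\begin{lem}\label{kernel}
For small $|q|$ these series converge in $\T^{(5)}$, and each tends to $1\otimes1$ as $q\to0$. Moreover,
\[
\varphi(x_jP)=\pp\big((\partial_jP)T^\natural\big)\qquad\text{for all }P\in\P.
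\]
\end{lem}

\begin{proof}
The operators $c_l$ are unitary for the undeformed inner product, and $\sum_{l\ge1}|q|^l\le\frac12$. So the factorization of $F_n$ gives $\|F_n^{-1}\|\le2^n$, and hence $F_n\ge2^{-n}$. The Gram matrix of $e_1,\dots,e_N$ is $\alpha^{\mathrm T}\ge\|\beta\|^{-1}$. Thus, for $p=\sum_{|\ul k|=n}a_{\ul k}\omega_{\ul k}\in O_n$, we have $\sum|a_{\ul k}|^2\le(2\|\beta\|)^n$. By Cauchy--Schwarz and Lemma \ref{wick}(i),
\[
\|p\|_{5\|A\|}\le L^n,\qquad\text{where }L=(2N\|\beta\|)^{1/2}(5\|A\|+1).
\]
Since $\|\sigma^{\pm1}(P)\|_5\le\|P\|_{5\|A\|}$, each of the three series is within $\sum_{n\ge1}(|q|NL^2)^n$ of $1\otimes1$. Finally, for $a,b\in\P$,
\[
\langle\Omega,a(X)\,\Xi_q\,b(X)\Omega\rangle=\sum_nq^n\sum_{p\in O_n}\varphi(ap)\varphi(p^*b)=\pp\big((a\otimes b)T^\natural\big),
\]
so the last assertion is Lemma \ref{stein}.
\end{proof}

\subsection{The conjugate variables and the isomorphism}

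\begin{prop}\label{qconj}
For small $|q|$ there is a self-adjoint tuple $\xi\in\G\cap(\P^{(5)})^N$ which is conjugate to $x$, and $\|\xi-x\|_5\to0$ as $q\to0$.
\end{prop}

\begin{proof}
For small $|q|$, both $T$ and $T^\flat$ are invertible in $\T^{(5)}$. Put
\[
\xi_j=T^{-1}\#(x_j+\Delta_jT).
\]
By \eqref{Delta}, $\|\Delta_jT\|_5\le\|T-1\otimes1\|_5$, so $\|\xi-x\|_5\to0$. Apply Lemma \ref{ibp} to the partial sums of $T$ and pass to the limit. As $T\#\xi_j-\Delta_jT=x_j$, Lemma \ref{kernel} gives
\[
\varepsilon_j(T^\flat\#P)=\varphi(x_jP)-\pp\big((\partial_jP)T^\natural\big)=0\qquad\text{for }P\in\P .
\]
The functional $\varepsilon_j$ is continuous on $\P^{(5)}$ and $T^\flat$ is invertible, so $\varepsilon_j=0$. That is, $\xi$ is conjugate to $x$. Lemma \ref{commute}, with $Y=x$, shows that $\xi\in\G$. Finally, for $P\in\P$, equations \eqref{KMS} and \eqref{twist} give
\[
\varphi(\xi_j^*P)=\overline{\varphi(\xi_j\,\sigma(P^*))}=\overline{\pp\big(\bar\partial_j(P^*)\big)}=\pp(\partial_jP)=\varphi(\xi_jP).
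\]
So $\xi_j^*=\xi_j$ by Lemma \ref{wick}(ii).
\end{proof}

\begin{thm}\label{qiso}
Let $\H_\R$ be finite dimensional. There is $\epsilon>0$, depending only on $N$ and $A$, such that for $|q|<\epsilon$ there are state-preserving isomorphisms
\[
\Gamma_q(\H_\R,U_t)\cong\Gamma_0(\H_\R,U_t),\qquad\Gamma_q(\H_\R,U_t)''\cong\Gamma_0(\H_\R,U_t)''.
\]
\end{thm}

\begin{proof}
Put $W=\Sigma((\xi-x)\cdot x)$. By Proposition \ref{qconj} and Lemma \ref{gradients}(i), $W=W^*\in\P^{(5)}_{c.s.}$ and $\D(V_0+W)=\xi$. Also $\|W\|_5\to0$ as $q\to0$. Since $\xi$ is conjugate to $x$ and $\|X_j\|\le3$, the law of $X$ is a free Gibbs state with potential $V_0+W$. As $\Omega$ is cyclic, $\F_q$ carries its GNS representation. Once $\|W\|_5<\frac1{160}$, parts (1) and (2) of Theorem \ref{main}, with $R=4$, give the result.
\end{proof}

As in \cite[Corollary 4.6]{N}, for $N\ge2$ and $|q|<\epsilon$ the factoriality, type and fullness of $\Gamma_q(\H_\R,U_t)''$ can now be read off from the free case \cite{S97}.

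\end{document}
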